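\documentclass[10pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}

\title{Elastic flow of networks:\\ short-time existence from collinear junctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the $L^2$-gradient flow of the penalized elastic energy of $q\ge3$ curves in $\R^n$ meeting at a movable junction, with natural boundary conditions. The known short-time existence theorems require that the initial tangents at the junction do not lie on one line. For compatible data we show that it suffices that the derivatives of the curves, up to some finite order, do not. The solution is smooth and non-collinear for positive times. As a consequence, compatible real-analytic data need no non-degeneracy condition at all. We also show that uniqueness, and the usual H\"older regularity up to time zero, fail for collinear data. The proof constructs self-similar solutions of a free boundary problem for the biharmonic heat equation and perturbs them in weighted H\"older spaces.
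\end{abstract}

\tableofcontents

\section{Introduction}

Let $f:[0,1]\to\R^n$, $n\ge2$, be a regular curve. We write $s$ for its arclength, $\vec\kappa=\pa_s^2f$ for its curvature vector, $\phi^\perp$ for the normal part of a vector field $\phi$, and $\nabla_s\phi=(\pa_s\phi)^\perp$. Given $q\ge3$ points $P_i\in\R^n$, a \emph{network} is a family $f=(f_1,\dots,f_q)$ of regular curves with $f_i(1)=P_i$ and a common initial point, the junction. For weights $\lambda=(\lambda_1,\dots,\lambda_q)$, $\lambda_i\ge0$, its penalized elastic energy is
\[
\mathcal E_\lambda(f)=\sum_{i=1}^q\int_0^1\Big(\frac12|\vec\kappa_i|^2+\lambda_i\Big)\,ds .
\]
The $L^2$-gradient flow of this energy is
\begin{equation}\label{flow}
(\pa_tf_i)^\perp=-\nabla_s^2\vec\kappa_i-\tfrac12|\vec\kappa_i|^2\vec\kappa_i+\lambda_i\vec\kappa_i,\qquad i\in\{1,\dots,q\},
\end{equation}
with the boundary conditions
\begin{equation}\label{bc}
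\left\{\begin{aligned}
&f_i=P_i,\quad\vec\kappa_i=0&&\text{at }x=1,\\
&f_i=f_j,\quad\vec\kappa_i=0,\quad\textstyle\sum_{i=1}^q(\nabla_s\vec\kappa_i-\lambda_i\pa_sf_i)=0&&\text{at }x=0 .
\end{aligned}\right.
\end{equation}

Elastic flows with junctions were proposed by Barrett, Garcke and N\"urnberg \cite{BGN}. In the plane, Garcke, Menzel and Pluda proved short-time existence in H\"older spaces \cite{GMP1} and in Sobolev spaces \cite{GMP2}. Dall'Acqua, Lin and Pozzi \cite[Theorems 1.2 and 1.3]{DLP} treated all $n$ and $q$. Recently Benatti and Pluda \cite{BP} extended the planar theory to energies of higher order and to general boundary conditions. For the long-time behaviour see \cite{DLP2,GMP2,BP} and the survey \cite{MPP}.

These existence proofs linearize the problem at the initial network and apply Solonnikov's theory \cite{Sol}. For \eqref{bc} the complementary condition of that theory holds only under the \emph{non-collinearity condition} (NC), which says that the tangents at the junction span at least a plane; see \cite[\S3.2.1]{DLP}. The reason is that a collinear junction can slide along the common tangent with zero normal velocity.

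In this paper we start the flow from collinear junctions. The idea of resolving a singular junction by a self-similar expanding solution is taken from the work of Ilmanen, Neves and Schulze \cite{INS} and of Lira, Mazzeo, Pluda and S\'aez \cite{LMPS} on the curvature flow of networks, where it also leads to non-uniqueness. There the expander comes out of the tangent cone. Here the tangent cone lies in a line, and the relevant expanders solve a free boundary problem determined by the first non-linear Taylor coefficients of the curves.

\subsection{Main results}

Throughout, $n\ge2$, $q\ge3$ and $\alpha\in(0,1)$.

\begin{defi}
A \emph{classical solution} with initial datum $f_0$ is a family of regular curves
\[
f_i\in C^\infty((0,T]\times[0,1])\cap C^0([0,T];H^2(0,1)),\qquad T>0,
\]
that satisfies \eqref{flow} and \eqref{bc} for $t>0$, and such that $f_i(0,\cdot)$ is an orientation preserving reparametrization of $f_{0,i}$.
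\end{defi}

Along such a solution the energy is continuous and non-increasing on $[0,T]$.

\begin{defi}
A network $f_0$ of class $C^k$ satisfies (NC$_k$) if
\[
\dim\operatorname{span}\{\pa_s^jf_{0,i}(0):\ 1\le i\le q,\ 1\le j\le k\}\ge2 .
\]
Thus (NC) is (NC$_1$). If (NC) fails, we call $f_0$ \emph{collinear}.
\end{defi}

For a collinear network we write $\pa_sf_{0,i}(0)=\sigma_ie$ with $|e|=1$ and $\sigma_i=\pm1$, and we set
\[
I_\pm=\{i:\sigma_i=\pm1\},\qquad q_\pm=\#I_\pm,\qquad\Lambda=\sum_{i=1}^q\sigma_i\lambda_i .
\]
Its \emph{order} is the least $m\ge2$ for which the vectors
\[
c_i=\frac1{m!}\,\pa_s^mf_{0,i}(0)
\]
are not all zero. Differentiating $|\pa_sf_{0,i}|^2=1$ shows that $c_i\in E:=e^\perp$. Hence a collinear network satisfies (NC$_k$) exactly when $m\le k$. If it satisfies \eqref{bc}, the $e$-component of the last condition gives $\Lambda=0$. For equal positive weights this means $q_+=q_-$.

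We use the compatibility conditions of \cite[Remark 3.5]{DLP}, for curves parametrized with constant speed. They refer to the parabolic form \cite[(2.2)]{DLP} of \eqref{flow},
\begin{equation}\label{deturck}
\pa_tf_i=-|\pa_xf_i|^{-4}\pa_x^4f_i+\mathfrak b_i(\pa_xf_i,\pa_x^2f_i,\pa_x^3f_i).
\end{equation}
Here $\mathfrak b_i$ is smooth, polynomial in $\pa_x^2f_i$, affine in $\pa_x^3f_i$, and zero when $\pa_x^2f_i=0$. The condition $\vec\kappa_i=0$ is read as $\pa_x^2f_i=0$. \emph{Compatibility of order $k-4$} means the following: whenever $4l+j\le k$, the $l$-th time derivative of each boundary condition of order $j$, computed from \eqref{deturck}, holds at $t=0$.

Our main result replaces (NC) by (NC$_k$).

\begin{teo}[Geometric existence theorem]\label{main}
Let $k\ge4$. Let $f_0$ be a network of class $C^{k,\alpha}$ that satisfies the compatibility conditions of order $k-4$ and {\rm(NC$_k$)}. If $\lambda=0$ and $f_0$ is collinear, assume also that the pairs $(\sigma_i,c_i)$ are not all equal. Then there is a classical solution $f\in C^0([0,T];C^2([0,1]))$ with initial datum $f_0$ that satisfies {\rm(NC)} for every $t\in(0,T]$.

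If $f_0$ is collinear of order $m$, then for some $A\in\R$
\begin{equation}\label{junction}
f_i(t,0)=f_{0,i}(0)+A\,t^{1/4}e+o(t^{1/4})\qquad\text{as }t\to0,
\end{equation}
and the largest angle between the tangent lines at the junction is comparable to $t^{(m-1)/4}$.
\end{teo}

For equal weights no compatibility of higher order is needed. We can even allow data that violate \eqref{bc} at the junction, such as collinear triods.

\begin{teo}[Equal weights]\label{equal}
Let $\lambda_1=\dots=\lambda_q>0$. Let $f_0$ be a collinear network of order $m\ge2$ and class $C^{m,\alpha}$, with $\vec\kappa_{0,i}(1)=0$ for all $i$. Assume that either
\begin{enumerate}
\item[(a)] $q_+=q_-$, or
\item[(b)] $q_+>q_-$ and the vectors $\vec\kappa_{0,i}(0)$, $i\in I_+$, are not all equal.
\end{enumerate}
Then there is a classical solution with initial datum $f_0$ that satisfies {\rm(NC)} for every $t\in(0,T]$.
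\end{teo}

\begin{cor}[Analytic data]\label{analytic}
Let $\lambda\ne0$. Every real-analytic network that satisfies the compatibility conditions of all orders is the initial datum of a classical solution. If the weights are equal, the conditions of order zero suffice.
\end{cor}

Under (NC) the solutions of \cite{DLP} belong to $C^{\frac{4+\alpha}4,4+\alpha}$ up to $t=0$, and smooth solutions are geometrically unique \cite[Lemma 4.1]{DLP}. Collinear data behave differently.

\begin{teo}[Loss of uniqueness and of regularity]\label{sharp}
\leavevmode
\begin{enumerate}
\item[(i)] Let $f_0$ be as in Theorem \ref{main} and collinear. If $m\not\equiv1\pmod4$, which is always the case for $k=4$, then there are at least two classical solutions with different values of $A$ in \eqref{junction}.
\item[(ii)] Let $f_0$ be as in Theorem \ref{main} and collinear, with $c_i=0$ for all $i\in I_-$. Then infinitely many values of $A$ occur. (The existence time may depend on $A$.)
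\item[(iii)] Suppose that $\sum_i\sigma_i\lambda_i=0$ for some choice of signs. Then there is a network satisfying the hypotheses of Theorem \ref{main} with $k=4$ from which no solution of class $C^{\frac{4+\alpha}4,4+\alpha}([0,T]\times[0,1])$ starts, for any $T>0$.
\end{enumerate}
\end{teo}

\begin{rem}
By (iii), the statement of \cite[Theorem 1.2]{DLP} becomes false if (NC) is simply deleted.

Condition (NC$_k$) cannot be deleted from Theorem \ref{main} either. If all $\lambda_i>0$ and $\Lambda=0$, then every network has $\mathcal E_\lambda\ge\sum_i\lambda_i\sigma_i\la P_i,e\ra$, with equality exactly for segments of directions $\sigma_ie$. A solution starting from such segments therefore stays collinear. We do not know whether every compatible smooth network of infinite order admits a classical, possibly collinear, solution. The case excluded for $\lambda=0$ is also left open.
\end{rem}

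\subsection{Structure of the article}

Section \ref{sec:ap} rewrites the flow as a free boundary problem and introduces its self-similar profiles. Non-collinear profiles are constructed in Section \ref{sec:prof}. In Section \ref{sec:pde} each of them is perturbed into a solution. The geometric statements follow in Section \ref{sec:geo}. Appendix \ref{app:ode} contains the facts we need on an ordinary differential equation, and Appendix \ref{app:fs} describes the norms.

\section{The analytical problem}\label{sec:ap}

In Sections \ref{sec:ap}--\ref{sec:pde}, $f_0$ is a collinear network of order $m\ge2$ and class $C^{m,\alpha}$, with junction at the origin and $\vec\kappa_{0,i}(1)=0$. If $m\ge3$ we assume $\Lambda=0$. We abbreviate
\[
r=t^{1/4},\qquad\rho=r+|x| .
\]

Straightening $f_{0,i}$ near its ends and mollifying, we approximate it in $C^1$, with uniformly bounded curvature, by smooth unit speed curves $\gamma_i:[0,\ell_i]\to\R^n$. We arrange that $\gamma_i(x)=\sigma_ixe$ for $x\le x_0$, where $x_0>0$, that $\gamma_i$ is straight near $\ell_i$, and that $\gamma_i(\ell_i)=P_i$. We extend $\gamma_i$ linearly to $x<0$. Let $O_i(x):E\to\gamma_i'(x)^\perp$ be the parallel transport in the normal bundle. Consider the curves
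\[
f_i=\gamma_i(x)+O_i(x)u_i(t,x),\qquad\sigma_ih(t)\le x\le\ell_i,\qquad g_i=|\pa_xf_i| ,
\]
with unknowns $u_i(t,x)\in E$ and $h(t)\in\R$.

Given $\varepsilon>0$, a good enough approximation represents $f_{0,i}$ in this form, with $h=0$ and $|g_i-1|\le\varepsilon$. The corresponding function $u_{0,i}\in C^{m,\alpha}$ is small in $C^1$, and
\[
u_{0,i}(x)=c_ix^m+O(x^{m+\alpha}),\qquad u_{0,i}(\ell_i)=u_{0,i}''(\ell_i)=0 .
\]

For small $u_i$ the map $z\mapsto(O_iz)^\perp$ is an isomorphism from $E$ onto the normal space of $f_i$. Taking normal parts in \eqref{deturck}, we see that \eqref{flow} is equivalent to
\begin{equation}\label{pde}
\pa_tu_i=-g_i^{-4}\pa_x^4u_i+B_i,\qquad B_i=B_i^0+B_i^1\pa_x^3u_i .
\end{equation}
Here $B_i^0$ and $B_i^1$ are smooth functions of $(x,u_i,\pa_xu_i,\pa_x^2u_i)$. For $x\le x_0$ they vanish when $\pa_x^2u_i=0$. The boundary conditions become $u_i=\pa_x^2u_i=0$ at $x=\ell_i$ and, at $x=\sigma_ih(t)$,
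\begin{equation}\label{bcu}
u_i=u_1,\qquad\pa_x^2u_i=0,\qquad\sum_i\big(g_i^{-3}\pa_x^3u_i-\tau_i\,\pa_xu_i\big)=0,\qquad\sum_i\sigma_i\tau_i=0,
\end{equation}
where $\tau_i=g_i^{-5}\la\pa_xu_i,\pa_x^3u_i\ra+\lambda_ig_i^{-1}$.

Put $J_i^l=r^{l-m}\pa_x^lu_i(t,\sigma_ih(t))$ for $0\le l\le3$. At the junction $g_i^2=1+r^{2m-2}|J_i^1|^2$. After multiplication by powers of $r$, \eqref{bcu} therefore reads
\begin{equation}\label{bcJ}
\mathcal F(J)=r^2\mathcal R(r,J),\qquad
\mathcal F(J)=\Big((J_i^0-J_1^0)_{i\ge2},\ (J_i^2)_i,\ \sum_iJ_i^3,\ \Lambda+\sum_i\sigma_i\la J_i^1,J_i^3\ra\Big).
\end{equation}
The map $\mathcal R$ is smooth, and its first two components vanish.

The model problem is $\pa_tu_i+\pa_x^4u_i=0$ with $\mathcal F(J)=0$. A function $r^\nu Z(x/r)$ solves this differential equation if and only if
\[
L_\nu Z:=Z''''-\tfrac14yZ'+\tfrac\nu4Z=0 .
\]
For $\nu=1$ this is the equation of Mullins' grooving profiles, see \cite{KN}. Let $\D_\nu$ be the space of solutions on $\R$ that are $O(e^{-y})$ as $y\to+\infty$, together with all derivatives. Let $K_t$ be the fundamental solution of $\pa_t+\pa_x^4$, and let $H=K_1*y^m$. Then $H(y)=\sum_{j\ge0}\frac{(-1)^j}{j!}\pa_y^{4j}y^m$ and $L_mH=0$.

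\begin{defi}
A \emph{profile} consists of $A\in\R$ and $E$-valued functions $W_i=c_iH+Z_i$, with the components of $Z_i$ in $\D_m$, such that
\[
\mathcal F(\bar J)=0\qquad\text{for}\qquad\bar J_i^l=W_i^{(l)}(\sigma_iA).
\]
It is \emph{non-collinear} if the slopes $\theta_i=\sigma_iW_i'(\sigma_iA)$ are not all equal.
\end{defi}

\begin{teo}\label{profiles}
Assume that the pairs $(\sigma_i,c_i)$ are not all equal. A non-collinear profile exists in each of the following cases.
\begin{enumerate}
\item[(a)] $\Lambda=0$, and $c_i=0$ for all $i\in I_-$ or for all $i\in I_+$. Here infinitely many values of $A$ occur.
\item[(b)] $\Lambda=0$ and $q_+=q_-$.
\item[(c)] $\Lambda=0$ and, modulo $4$, one of the following holds: $m\equiv0$ and all $c_i$ are equal; $m\equiv1$; $m\equiv3$ and $\sum_ic_i=0$. If $m\not\equiv1$, at least two values of $A$ occur.
\item[(d)] $\Lambda>0$, $m=2$, $q_+\ge q_-$, and the $c_i$, $i\in I_+$, are not all equal.
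\end{enumerate}
\end{teo}

\begin{teo}\label{pdeteo}
Let $(A,W)$ be a non-collinear profile and let $\varepsilon$ be small enough. Then there are $T>0$, $\beta\in(0,\alpha)$ and a solution $(u,h)$ of \eqref{pde} with the above boundary conditions, smooth for $0<t\le T$, such that
\begin{equation}\label{asy}
h(t)=Ar+O(r^{1+\beta}),\qquad\sigma_i\pa_xu_i(t,\sigma_ih(t))=r^{m-1}\big(\theta_i+O(r^\beta)\big).
\end{equation}
After mapping $[\sigma_ih(t),\ell_i]$ affinely onto $[0,\ell_i]$, we have $u_i(t,\cdot)\to u_{0,i}$ in $H^2$ as $t\to0$. If $m\ge3$, the convergence holds in $C^2$.
\end{teo}

\section{Proof of Theorem \ref{profiles}}\label{sec:prof}

Replacing $e$ by $-e$ exchanges $I_+$ and $I_-$ and changes the sign of $A$. We use this symmetry freely. The arguments of this section are also valid for $q=2$.

\subsection{Reduction to a scalar equation}

By Lemma \ref{A1} there are real-analytic functions $a,b,\omega,d$ of $A$ such that every $Z\in\D_m$ satisfies
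\begin{equation}\label{dtn}
Z'=-aZ-bZ'',\qquad Z'''=\omega Z-dZ''\qquad\text{at }y=A .
\end{equation}
By Lemma \ref{A2}, $a,b,\omega>0$. Define
\begin{equation}\label{NM}
N=H'+aH+bH'',\qquad\omega M=\omega H-dH''-H''' .
\end{equation}
The element $W$ of $H+\D_m$ with $W(A)=W''(A)=0$ then has $W'(A)=N(A)$ and $W'''(A)=-\omega(A)M(A)$. On the functions $a,b,\omega,N,M$, a subscript $i$ or $\pm$ denotes evaluation at $\sigma_iA$ or $\pm A$.

Fix $A$. The conditions $W_i=p$ and $W_i''=0$ at $\sigma_iA$ determine $W_i$, and at that point
\[
W_i'=c_iN_i-a_ip,\qquad W_i'''=\omega_i(p-c_iM_i).
\]
Let $c_\pm$ be the mean of the $c_i$ over $I_\pm$ (zero if the set is empty), and let $s_\pm=\sum_{I_\pm}|c_i-c_\pm|^2$. The condition $\sum_iW_i'''=0$ gives
\begin{equation}\label{p}
p=\frac{q_+\omega_+M_+c_++q_-\omega_-M_-c_-}{\Sigma},\qquad\Sigma=q_+\omega_++q_-\omega_- .
\end{equation}
It remains to solve $G(A)=-\Lambda$, where $G=\sum_i\sigma_i\la W_i',W_i'''\ra$. Splitting each $c_i$ into its mean and the rest, we find
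\begin{equation}\label{G}
G=-s_+\omega_+N_+M_++s_-\omega_-N_-M_-+\la\Theta,F\ra,
\end{equation}
where
\[
\Theta=c_+N_++c_-N_--(a_++a_-)p,\qquad F=\varphi\Delta,\qquad\Delta=c_-M_--c_+M_+,\qquad\varphi=\frac{q_+q_-\omega_+\omega_-}{\Sigma}.
\]
If $q_\pm\ge1$, then $\Theta$ is the difference of the mean slopes on the two sides and $F=\sum_{I_+}W_i'''$. In that case the $\theta_i$ are all equal if and only if
\begin{equation}\label{col}
s_+N_+=0,\qquad s_-N_-=0,\qquad\Theta=0 .
\end{equation}

\begin{proof}[Proof of (a)]
Let $c_i=0$ on $I_-$. By Lemma \ref{A3}, $M$ has infinitely many zeros $A$, and $N(A)\ne0$ at each of them. There $p=0$ and $W_i'''=0$ for all $i$, so $G=0$. Moreover $\theta_i=c_iN(A)$ for all $i$, and the $c_i$ are not all equal.
\end{proof}

In (b) and (c) we may now assume that each of $I_\pm$ contains an index with $c_i\ne0$.

\subsection{Balanced junctions}

Let $\check\D_m=\{Z(-\,\cdot):Z\in\D_m\}$. By \eqref{energy} with $A\to-\infty$ we have $\D_m\cap\check\D_m=\{0\}$, so $\ker L_m=\D_m\oplus\check\D_m$. This gives two auxiliary functions.

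First, there is an $E$-valued solution $V$ of $L_mV=0$ on $\R$ such that $V(\pm\,\cdot)-c_\pm H$ has components in $\D_m$.

Second, there is a function $\Psi$, depending continuously on $A$, that agrees with an element of $\D_m$ on $y>A$ and with an element of $\check\D_m$ on $y<A$, such that $\Psi,\Psi'',\Psi'''$ are continuous at $A$ while $\Psi'$ jumps by $1$. Adding \eqref{energy} for the two half-lines gives
\[
\delta(A):=-\Psi''(A)=\int_{\R\setminus\{A\}}|\Psi''|^2+\Big(\frac m4+\frac18\Big)\Psi^2\,dy>0 .
\]

Now let $q_+=q_-$, and let $W_\pm$ be the means of the $W_i$ over $I_\pm$. Consider the function equal to $W_+(y)$ for $y>A$ and to $W_-(-y)$ for $y<A$. Its first derivative jumps by $\Theta$ at $A$, and its derivatives of order $0$, $2$ and $3$ are continuous. So it equals $V+\Theta\Psi$. Its second derivative vanishes at $A$, whence
\begin{equation}\label{bal}
\Theta=\frac{V''(A)}{\delta(A)},\qquad F=q_+\big(V'''(A)+\Psi'''(A)\Theta\big)\qquad\text{if }q_+=q_- .
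\end{equation}

\begin{proof}[Proof of (b)]
We first show that $G$ changes sign from $+$ to $-$. By Lemma \ref{A3} there are arbitrarily large $A$ with $M_-=0$. For these
\[
G=-s_+\omega_+N_+M_+-\frac{\varphi M_+}{\delta}\la c_+,V''(A)\ra .
\]
For large $A$ we have $N_+,M_+>0$ by Lemma \ref{A2}, and $V''(A)=c_+H''(A)+o(1)$. Since $s_+>0$ or $c_+\ne0$, we get $G(A_2)<0$ for some $A_2>0$. By symmetry $G(A_1)>0$ for some $A_1<0$. Let $A_0$ be the first zero of $G$ after $A_1$.

Next we show that at a collinear zero $G$ can only pass from $-$ to $+$. Set
\[
\Xi(A)=\big(\sqrt{s_+}\,N(A),\ \sqrt{s_-}\,N(-A),\ V''(A)\big).
\]
This function is real-analytic and not identically zero, and \eqref{col} says that $\Xi(A)=0$. By Lemma \ref{A2}, $-\omega NM=b^{-1}N(N'-aN)$. Together with \eqref{G} and \eqref{bal} this yields
\[
G=\sum_{j=1}^3\mu_j\la\Xi_j,\Xi_j'+\tilde\mu_j\Xi_j\ra,\qquad(\mu_1,\mu_2,\mu_3)=\Big(\frac1{b_+},\frac1{b_-},\frac{q_+}\delta\Big),
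\]
with continuous functions $\tilde\mu_j$. Suppose that $\Xi$ vanishes at $A_0$, to order $l\ge1$. Then $G(A)=(C+o(1))(A-A_0)^{2l-1}$ with $C>0$. This contradicts $G>0$ on $[A_1,A_0)$. So the profile at $A_0$ is non-collinear.
\end{proof}

\subsection{Unbalanced junctions}

\begin{proof}[Proof of (c)]
Suppose first that $s_+=s_-=0$ and $c_-=\pm c_+$. Apply (b) with one curve on each side. We obtain $A$ and $W_\pm$ with $\Theta\ne0$ and $\la\Theta,F\ra=0$. Both vectors are multiples of $c_+$, so $F=0$, that is, $W_\pm'''(\pm A)=0$. Hence $W_i=W_\pm$ for $i\in I_\pm$ is a non-collinear profile, whatever $q_\pm$ are.

\emph{The case $m\equiv0$.} The preceding paragraph applies. At $A=0$ one has $W_i=c_iH$ and $H'(0)=0$, so the value of $A$ just found is not zero. Exchanging $W_+$ and $W_-$ gives a second profile, at $-A$.

\emph{The case $m\equiv1$.} Here $H(0)=H''(0)=H'''(0)=0\ne H'(0)$. So $A=0$, $W_i=c_iH$ is a profile. It is non-collinear unless all $\sigma_ic_i$ are equal, and then the first paragraph applies.

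\emph{The case $m\equiv3$.} Write $c_\pm=\pm c_*/q_\pm$ and take $[A_1,A_2]$ from Lemma \ref{A4}. Changing the sign of $(N,M)$ has the same effect as changing the sign of all $c_i$, so we may assume $\varsigma=1$ there. On this interval
\[
N_+<0<N_-,\qquad M_-\le0\le M_+ .
\]
By \eqref{p}, $p$ is a non-negative multiple of $c_*$. Hence $\Theta=-\vartheta c_*$ with $\vartheta>0$. As $s_+,s_-,c_*$ do not all vanish, \eqref{col} fails on the whole interval. Moreover
\[
G=\Big(-s_+\omega_+N_++\frac{\vartheta\varphi|c_*|^2}{q_+}\Big)M_++\Big(s_-\omega_-N_-+\frac{\vartheta\varphi|c_*|^2}{q_-}\Big)M_- ,
\]
and both brackets are non-negative. Since $M_-=0$ at $A_1$ and $M_+=0$ at $A_2$, we have $G(A_1)\ge0\ge G(A_2)$. This gives a non-collinear profile with $A>0$. By symmetry there is also one with $A<0$.
\end{proof}

\begin{proof}[Proof of (d)]
If the $\theta_i$ are all equal, then $G=\la\theta_1,\sum_iW_i'''\ra=0$. So it suffices to solve $G=-\Lambda$. Comparing \eqref{p} with its value for $q_+=q_-$ and using \eqref{bal}, we get
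\[
\Theta=\frac{V''}\delta+(a_++a_-)\Big(\frac{\omega_-}{\omega_++\omega_-}-\frac{q_-\omega_-}\Sigma\Big)\Delta .
\]
Since $q_+\ge q_-$ and $\varphi\le q_-\omega_-$, it follows that
\[
0\le\la\Theta,F\ra-\frac\varphi\delta\la V'',\Delta\ra\le q_-(a_++a_-)\frac{\omega_-^2}{\omega_+}|\Delta|^2 .
\]
At very negative $A$ with $M_+=0$, the first inequality gives $G\ge0$, as in the proof of (b). At large $A$ with $M_-=0$, the second inequality and Lemma \ref{A2} give
\[
G\le-a_+H(A)^2\big(\tfrac12s_+\omega_+-C/\omega_+\big).
\]
The right-hand side tends to $-\infty$. So $G$ takes the value $-\Lambda$.
\end{proof}

\section{Proof of Theorem \ref{pdeteo}}\label{sec:pde}

Let $\ell$ be the length of the shortest initial curve. Fix a smooth function $\chi$ with $\chi=1$ on $(-\infty,\ell/4]$ and $\chi=0$ on $[\ell/2,\infty)$.

\subsection{The linear system}

\paragraph{The approximate solution}
Extend $u_{0,i}$ by $c_ix^m$ to $x<0$, and then to $\R$ by odd reflection at $\ell_i$. The extension lies in $C^{2,\alpha}_{loc}$. The remainder $\hat u_i=u_{0,i}-c_ix^m$ satisfies
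\[
|\hat u_i^{(j)}(x)|\le C|x|^{m+\alpha-j}\quad(j\le2),\qquad|\hat u_i''(x)-\hat u_i''(x')|\le C|x-x'|^\alpha(|x|+|x'|)^{m-2}.
\]
Define
\[
U_i=K_t*u_{0,i}+\chi\,r^mZ_i(x/r)=r^mW_i(x/r)+K_t*\hat u_i-(1-\chi)\,r^mZ_i(x/r).
\]
The last term and $(\pa_t+\pa_x^4)U_i$ are smaller than any power of $r$, together with all derivatives. By oddness $U_i=\pa_x^2U_i=0$ at $\ell_i$. The kernel $K_1$ is a Schwartz function whose derivatives have mean zero. Hence, for $-(|A|+1)r\le x\le\ell_i$,
\begin{equation}\label{Uest}
|\pa_x^jU_i|\le C\rho^{m-j}\quad(j\le2),\qquad|\pa_x^jU_i|\le C_jr^{2-j}\rho^{m-2}\Big(r^\alpha+\frac r\rho\Big)\quad(j\ge3).
\end{equation}
For $|x|\le(|A|+1)r$ we also have
\begin{equation}\label{rest}
|\pa_x^jK_t*\hat u_i|\le C_jr^{m+\alpha-j}\qquad(j\ge0).
\end{equation}
In these estimates a time derivative counts as four space derivatives.

\paragraph{The unknowns}
Let $\Omega_i=\{0<t\le T,\ \sigma_iAr\le x\le\ell_i\}$. We look for a solution of the form
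\begin{equation}\label{ansatz}
h=Ar+\eta,\qquad u_i\circ\Phi_i=U_i\circ\Phi_i+v_i\ \text{ on }\Omega_i,\qquad\Phi_i(t,x)=\big(t,x+\sigma_i\eta(t)\chi(x)\big).
\end{equation}
The leading linear part of $J-\bar J$ is
\[
j_i^l=r^{l-m}\pa_x^lv_i(t,\sigma_iAr)+\sigma_iW_i^{(l+1)}(\sigma_iA)\,\frac\eta r .
\]
Put $\mathcal B(v,\eta)=\mathcal F'(\bar J)j$, that is,
\[
\mathcal B(v,\eta)=\Big((j_i^0-j_1^0)_{i\ge2},\ (j_i^2)_i,\ \sum_ij_i^3,\ \sum_i\big(\la\theta_i,j_i^3\ra+\sigma_i\la\bar J_i^3,j_i^1\ra\big)\Big).
\]
The linear system is
\begin{equation}\label{lin}
\pa_tv_i+\pa_x^4v_i=R_i\ \text{ in }\Omega_i,\qquad\mathcal B(v,\eta)=\psi,\qquad v_i=\pa_x^2v_i=0\ \text{ at }x=\ell_i .
\end{equation}

We use the rescaled local H\"older norms of Appendix \ref{app:fs}. Let $\mathbb X$ be the Banach space of pairs $(v,\eta)$ with $v_i=\pa_x^2v_i=0$ at $\ell_i$ and finite norm
\[
\sup r^{-2-\beta}\rho^{2-m}|v_i|_{4+\alpha;t,x}+\sup r^{-1-\beta}|\eta|_{4+\alpha;t} .
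\]
Let $\mathbb Y$ be the space of pairs $(R,\psi)$ with finite norm
\[
\sup r^{2-\beta}\rho^{2-m}|R_i|_{\alpha;t,x}+\sup r^{-\beta}\big(|\psi_1|_{4+\alpha;t}+|\psi_2|_{2+\alpha;t}+|(\psi_3,\psi_4)|_{1+\alpha;t}\big).
\]

\subsection{Existence of solution to the linear problem}

The profile need not be stable. We therefore construct only a right inverse. We use the Mellin transform, as in Kondrat'ev's treatment of conical points \cite{Ko}.

\begin{teo}\label{linteo}
There are $\beta\in(0,\alpha)$ and $C_0$ such that, for all small $T$, problem \eqref{lin} has a linear solution operator $\mathcal S:\mathbb Y\to\mathbb X$ of norm at most $C_0$. Neither $\beta$ nor $C_0$ depends on $T$ or $\varepsilon$.
\end{teo}

\begin{proof}
\underline{Complementary condition.} Let $\mathcal V\subset E^q$ be the span of the diagonal and of $\theta=(\theta_i)_i$. Let $\Pi$ be the orthogonal projection onto $\mathcal V$. The first boundary condition prescribes $r^{-m}v+\theta\eta/r$ modulo the diagonal. Since $\theta$ is not in the diagonal, it prescribes $(I-\Pi)v$ and expresses $\eta/r$ linearly through $r^{-m}v$ and $\psi_1$.

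After eliminating $\eta$, the principal parts of the boundary conditions are $(I-\Pi)v$, $\pa_x^2v$ and $\Pi\pa_x^3v$. In a basis adapted to $\mathcal V$ the principal system splits into scalar problems with conditions on $(v,\pa_x^2v)$ or on $(\pa_x^2v,\pa_x^3v)$. Both satisfy the complementary condition. Indeed, let $\Re z\ge0$, $z\ne0$. A decaying solution of $zv+v''''=0$ on the half-line with zero boundary data has $\int z|v|^2+|v''|^2=0$, so it vanishes. Thus the local estimate \eqref{schauder} is available at the junction, and it also controls $\eta$.

\smallskip
\underline{The indicial matrix.} Let $v_i=r^\nu X_i(x/r)$ with the components of $X_i$ in $\D_\nu$, and let $\eta=r^{\nu-m+1}\zeta$. Write $z^l=(X_i^{(l)}(\sigma_iA))_i$. By Lemma \ref{A1},
\[
\mathcal B(v,\eta)=r^{\nu-m}\mathcal M(\nu)(z^0,z^2,\zeta),
\]
where $\mathcal M(\nu)$ is a square matrix of size $2q(n-1)+1$, holomorphic in $\Re\nu>0$.

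Let $\mathcal M(\nu)(z^0,z^2,\zeta)=\hat\psi$ with $m\le\Re\nu\le m+1$ and $|\nu|$ large, and put $\mu=(\nu/16)^{1/4}$. The first two components give
\[
|(I-\Pi)z^0|\le C|\hat\psi|,\qquad|\zeta|+|z^2|\le C(|z^0|+|\hat\psi|).
\]
The last two give $|\Pi z^3|\le C(|\hat\psi|+|\zeta|+|z^1|)$. With \eqref{large} we obtain $|\mu|^3|\Pi z^0|\le C|\mu|(|z^0|+|\hat\psi|)$, and therefore
\begin{equation}\label{res}
|z^0|+|z^2|+|\zeta|+\sum_i\|X_i\|_{L^2(\sigma_iA,\infty)}\le C|\hat\psi| .
\end{equation}
In particular $\det\mathcal M$ has only finitely many zeros in the strip. Choose $\beta\in(0,\alpha)$ and a small $\beta'>0$ such that none of them satisfies $|\Re\nu-m-\beta|\le\beta'$. Then \eqref{res} holds throughout this narrower strip.

\smallskip
\underline{Boundary data.} Let $\psi$ be smooth and compactly supported in $0<r<\infty$. Set $\hat\psi(\nu)=\int_0^\infty r^{m-\nu}\psi\,\frac{dr}r$, let $(X_\nu,\zeta_\nu)$ be the corresponding solution above, and define
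\[
(v,\eta)=\frac1{2\pi\ii}\int_{\Re\nu=m+\beta}\big(r^\nu X_\nu(x/r),\ r^{\nu-m+1}\zeta_\nu\big)\,d\nu .
\]
The function $\hat\psi$ decays rapidly. By \eqref{res} and the differential equation, the derivatives of $X_\nu$ grow at most polynomially in $\nu$, locally uniformly in $y$. So $(v,\eta)$ is a smooth solution of $\pa_tv_i+\pa_x^4v_i=0$ on $x\ge\sigma_iAr$, with $\mathcal B(v,\eta)=\psi$. By Cauchy's theorem we may integrate over $\Re\nu=\gamma$ instead, for $\gamma=m+\beta\pm\beta'$. Plancherel's theorem gives, for both signs,
\[
\int_0^\infty r^{-2\gamma}\sum_i\|v_i(r^4,r\,\cdot)\|^2_{L^2(\sigma_iA,\infty)}\frac{dr}r\le C\int_0^\infty r^{2m-2\gamma}|\psi|^2\frac{dr}r .
\]

Normalize $\psi$ to have norm $1$ and split it into pieces supported where $r\sim2^l$, $l\in\mathbb Z$. At scale $r$, the $l$-th piece contributes at most $Cr^{m+\beta}\min\{r/2^l,2^l/r\}^{\beta'}$ to the rescaled local $L^2$-norm of $v$. Summing over $l$ and using \eqref{schauder}, we find
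\begin{equation}\label{half}
|v_i|_{4+\alpha;t,x}\le Cr^{m+\beta},\qquad|\eta|_{4+\alpha;t}\le Cr^{1+\beta}.
\end{equation}
A general $\psi$ is extended from $(0,T]$ by an extension operator at scale $T$, and then approximated by cutting off and mollifying. The $L^2$ bounds show that the solutions converge. We obtain a linear solution operator that satisfies \eqref{half}.

\smallskip
\underline{Interior data.} Let $\|(R,\psi)\|_{\mathbb Y}\le1$. Extend $R_i$ across $x=\sigma_iAr$ by even reflection, cut it off at distance $r$ from that point, and reflect oddly at $\ell_i$. Put $v_i^0=\int_0^tK_{t-t'}*R_i(t')\,dt'$. Since $|R_i|\le Cr^{\beta-2}\rho^{m-2}$, we have $|v_i^0|\le Cr^{2+\beta}\rho^{m-2}$. By oddness $v_i^0$ satisfies the conditions at $\ell_i$. So \eqref{schauder} gives $\|(v^0,0)\|_{\mathbb X}\le C$.

Let $(v^1,\eta)$ be the solution from the previous step with boundary data $\psi-\mathcal B(v^0,0)$. As $r\le\rho$, the pair $(v^0+\chi v^1,\eta)$ is bounded in $\mathbb X$. It solves \eqref{lin} up to the interior error $[\pa_x^4,\chi]v^1$. This error is supported where $\rho\ge\ell/4$ and is $O(r^{m+\beta-3})$ by \eqref{half}. Its norm in $\mathbb Y$ is thus at most $CT^{1/4}$, and a Neumann series removes it. All constants depend only on $\alpha$, the profile, $\chi$ and bounds for the $\ell_i$.
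\end{proof}

\subsection{Existence by Banach fixed point theorem}

Insert \eqref{ansatz} into \eqref{pde} and \eqref{bcJ}, and write $D=(1+\sigma_i\eta\chi')^{-1}\pa_x$. The problem becomes \eqref{lin} with $(R,\psi)=\mathcal N(v,\eta)$, where
\begin{align*}
R_i&=\sigma_i\dot\eta\chi Dv_i+(\pa_x^4-D^4)v_i+\big[(1-g_i^{-4})\pa_x^4u_i+B_i-(\pa_t+\pa_x^4)U_i\big]\circ\Phi_i,\\
\psi&=\mathcal F'(\bar J)j-\mathcal F(J)+r^2\mathcal R(r,J).
\end{align*}

\begin{lemma}\label{small}
On the unit ball of $\mathbb X$, both the norm and the Lipschitz constant of $\mathcal N$ are at most $C_1\varepsilon+o(1)$ as $T\to0$, with $C_1$ independent of $\varepsilon$.
\end{lemma}

\begin{proof}
All interior bounds below refer to $|\cdot|_{\alpha;t,x}$. Constants other than $C_1$ may depend on $\varepsilon$. In the rescaled variables $\Phi_i$ differs from the identity by $O(r^\beta)$. Hence \eqref{Uest} gives
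\[
(\pa_x^lu_i)\circ\Phi_i=(\pa_x^lU_i)\circ\Phi_i+D^lv_i=\begin{cases}O(\rho^{m-l}),&l\le2,\\O(r^{2-l}\rho^{m-2}),&l=3,4.\end{cases}
\]
In particular $1-g_i^{-4}=O(\rho)$. Also $(u_i,\pa_xu_i)$ is within $O(r)$ of $(u_{0,i},u_{0,i}')$, so the norm of $1-g_i^{-4}$ is at most $C_1\varepsilon+o(1)$. The term $(\pa_t+\pa_x^4)U_i$ is negligible. After division by the weight $r^{\beta-2}\rho^{m-2}$, the other terms of $R_i$ are bounded as follows:
\[
\begin{array}{c|c|c|c|c}
\dot\eta\chi Dv_i&(\pa_x^4-D^4)v_i&(1-g_i^{-4})\pa_x^4U_i&(1-g_i^{-4})D^4v_i&B_i\\[2pt]\hline
\rule{0pt}{11pt}Cr^\beta&Cr^{1+\beta}&Cr^{\alpha-\beta}&C_1\varepsilon+o(1)&Cr^{1-\beta}
\end{array}
\]
For the last entry we used $B_i^0,B_i^1=O(\rho^{m-2})$.

At the junction, Taylor's formula for $W_i$ and \eqref{rest} give
\[
|J-\bar J-j|_{4+\alpha;t}\le C(r^{2\beta}+r^\alpha),\qquad|j|_{1+\alpha;t}\le Cr^\beta .
\]
Now $\mathcal F(\bar J)=0$, only the last component of $\mathcal F$ is non-linear, and only the last two components of $\mathcal R$ are non-zero. Hence the norm of $\psi$ is at most $C(T^{\beta/4}+T^{(\alpha-\beta)/4})$.

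For the Lipschitz bound we differentiate in a direction of norm one in $\mathbb X$. By \eqref{Uest} with one more derivative, $(\pa_x^lu_i)\circ\Phi_i$ varies by $O(r^{2+\beta-l}\rho^{m-2})$ for $0\le l\le4$. The variation of $(\pa_x^4U_i)\circ\Phi_i$ obeys the bound \eqref{Uest} for $\pa_x^4U_i$, with an extra factor $r^\beta$. The variation of $g_i^{-4}$ is $O(r^{1+\beta})$; multiplied by $\pa_x^4u_i$ and divided by the weight, it contributes $O(r)$. The variation of every other factor obeys the bound used above for the factor itself, also at the junction. So the same estimates hold for the derivative of $\mathcal N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pdeteo}]
\underline{Existence.} Choose first $\varepsilon$ with $C_0C_1\varepsilon\le\frac14$, and then $T$ small. By Theorem \ref{linteo} and Lemma \ref{small}, $\mathcal S\circ\mathcal N$ is a contraction of the closed unit ball of $\mathbb X$. Its fixed point gives a solution that is locally of class $C^{\frac{4+\alpha}4,4+\alpha}$ for $t>0$. Since $\eta=O(r^{1+\beta})$ and $J=\bar J+O(r^\beta)$, \eqref{asy} holds. For small $T$ the junction is therefore non-collinear on $(0,T]$.

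\smallskip
\underline{Initial datum.} We have $K_t*u_{0,i}\to u_{0,i}$ in $C^2_{loc}$, and $v_i(t,\cdot)=O(r^\beta)$ in $C^2$. The term $\chi r^mZ_i(x/r)$ is $O(r^{m-2})$ in $C^2$ and $O(r^{m-3/2})$ in $H^2$. This gives the stated convergence.

\smallskip
\underline{Parabolic smoothing.} Away from the junction, Schauder estimates for \eqref{pde} give smoothness by iteration. Near the junction at a time $t_0>0$ we pass to a parametrization whose tangential part is a linear function of the transversal parts. This is a familiar device for triple junctions, cf.\ \cite{GN}.

Let $\theta_i^0=\sigma_i\pa_xu_i(t_0,\sigma_ih(t_0))$ and $\hat\theta_i=\theta_i^0-\frac1q\sum_l\theta_l^0$, so that $\hat\theta\ne0$. Define $\tilde h(t,\xi)$ for $\xi\ge0$, near $(t_0,0)$, by
\[
\sum_i\big\la\hat\theta_i,\ u_i(t,\xi+\sigma_i\tilde h)-\sigma_i\xi\theta_i^0\big\ra=0 .
\]
The derivative with respect to $\tilde h$ at the base point is $|\hat\theta|^2$. We apply the implicit function theorem to extensions of the $u_i$. It gives $\tilde h$ in the same H\"older class, with $\tilde h(t,0)=h(t)$ and $\pa_\xi\tilde h(t_0,0)=0$. In particular $\xi+\sigma_i\tilde h\ge\sigma_ih$. The curves are now given by
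\[
f_i=(\sigma_i\xi+\tilde h)(e+\theta_i^0)+w_i,\qquad w_i\in E,\qquad\tilde h=\tilde h[w]:=-|\hat\theta|^{-2}\sum_i\la\hat\theta_i,w_i\ra .
\]

Define $\mathcal Tz=\big((z_i+\tilde h[z](e+\theta_i^0))^\perp\big)_i$ for $z\in E^q$. This linear map depends smoothly on $\pa_\xi w$. Near $(t_0,0)$, where $\pa_\xi w=0$, it is an isomorphism onto the product of the normal spaces. So $w$ solves the quasilinear parabolic system
\[
\mathcal T\pa_tw+\operatorname{diag}(|\pa_\xi f_i|^{-4})\,\mathcal T\pa_\xi^4w=\text{terms of lower order},
\]
and at $\xi=0$ it satisfies
\[
w_i+\tilde h[w]\theta_i^0\ \text{ is independent of }i,\qquad\pa_\xi^2w=0,\qquad\sum_i|\pa_\xi f_i|^{-3}(\mathcal T\pa_\xi^3w)_i=\sum_i\lambda_i\pa_sf_i .
\]

To check the complementary condition, freeze the coefficients. Let $w$ be a decaying solution of the homogeneous problem with $\pa_t$ replaced by $z\ne0$, $\Re z\ge0$. The boundary values of $\phi_i=(\mathcal Tw)_i$ are the normal parts of one vector. Integration by parts therefore gives $\sum_i\int z|\phi_i|^2+|\pa_s^2\phi_i|^2\,ds=0$, so $w=0$. Local Schauder estimates now gain one derivative at a time. Hence $w$, $h$ and $u$ are smooth.
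\end{proof}

\section{Solution to the geometrical problem}\label{sec:geo}

Mapping $[\sigma_ih(t),\ell_i]$ affinely onto $[0,1]$ turns a solution from Theorem \ref{pdeteo} into a classical solution. By \eqref{asy} it satisfies \eqref{junction}, its largest angle is comparable to $r^{m-1}$, and (NC) holds for $t>0$. So it remains to check the hypotheses of Theorem \ref{profiles}.

\begin{proof}[Proof of Theorem \ref{main} and of Theorem \ref{sharp}\,(i),\,(ii)]
Under (NC) the result is \cite[Theorem 2.3]{DLP}. Let $f_0$ be collinear. Then $3\le m\le k$ and $\Lambda=0$. If $\lambda\ne0$, this forces $q_\pm\ge1$. So the pairs $(\sigma_i,c_i)$ are never all equal.

At the junction $\pa_x^jf_{0,i}=0$ for $2\le j<m$. Differentiate a boundary condition of order $j$ in time $l\ge1$ times, where $4l+j=m$, and use \eqref{deturck}. Every term except the linear term of highest order contains one of these vanishing derivatives. The compatibility conditions therefore give the following.
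\begin{itemize}
\item If $m=4l$, then $\pa_t^lf_i=(-1)^lm!\,c_i$, so all $c_i$ are equal.
\item If $m=4l+2$, then all $c_i$ vanish, which is impossible.
\item If $m=4l+3$, then $\sum_ic_i=0$. For $m=3$ this is the $E$-component of the last condition in \eqref{bc}.
\end{itemize}
Thus Theorem \ref{profiles}\,(c) applies, and gives Theorem \ref{main} and (i). Statement (ii) follows from Theorem \ref{profiles}\,(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{equal} and Corollary \ref{analytic}]
Theorem \ref{equal} follows from cases (b) and (d) of Theorem \ref{profiles}. An analytic network that satisfies (NC$_k$) for no $k$ consists of segments. It satisfies \eqref{bc}, so it is a stationary solution. Every other network in the corollary is covered by Theorem \ref{main} or by Theorem \ref{equal}\,(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}\,(iii)]
Since $q\ge3$, we may assume $\sigma_1=\sigma_2=1$. Take a unit vector $e'\in E$. Near the junction let the curves be $\sigma_ixe+u_{0,i}(x)$, with
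\[
u_{0,1}=-u_{0,2}=(x^3+x^{4+\alpha})\,e',\qquad u_{0,i}=0\quad(i\ge3).
\]
Continue them smoothly to the points $P_i$, so that they are straight near these points. The hypotheses of Theorem \ref{main} hold with $k=4$ and $m=3$.

Suppose that there is a solution of class $C^{\frac{4+\alpha}4,4+\alpha}$. Near $(0,0)$ write it as $(h(t)+\sigma_ix)e+u_i(t,x)$, $x\ge0$. Then $\dot h$ is bounded, $u_i$ lies in the same class, and \eqref{pde} holds with the additional term $\sigma_i\dot h\,\pa_xu_i$. At $(0,0)$ the function $z_i=u_i-c_ix^3$ vanishes together with its time derivative and four space derivatives. Hence
\[
\pa_x^jz_i=O(\rho^{4+\alpha-j})\quad(j\le4),\qquad\pa_tz_i+\pa_x^4z_i=O(\rho).
\]
Put $z=\la e',z_1-z_2\ra$. At $x=0$, \eqref{bcu} gives $z=\pa_x^2z=0$. Since $\pa_x^3u_i=6c_i+o(1)$ there, the last condition in \eqref{bcu} gives $\pa_xz=o(r^{3+\alpha})$.

The functions $\epsilon^{-4-\alpha}z(\epsilon^4t,\epsilon x)$ converge along a sequence $\epsilon\to0$. The limit $z^0$ has polynomial growth and solves
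\[
\pa_tz^0+\pa_x^4z^0=0,\qquad z^0(0,x)=2x^{4+\alpha},\qquad z^0=\pa_xz^0=\pa_x^2z^0=0\ \text{ at }x=0 .
\]
Its odd extension solves the equation on $\R$, so it is the convolution of $K_t$ with its initial value. Therefore
\[
0=\pa_xz^0(1,0)=2(4+\alpha)\int_\R K_1(x)|x|^{3+\alpha}dx .
\]
However, $|x|^{3+\alpha}=C\int_0^\infty(\cos x\zeta-1+\frac12x^2\zeta^2)\,\zeta^{-4-\alpha}d\zeta$ with $C>0$. So the last integral equals $C\int_0^\infty(e^{-\zeta^4}-1)\zeta^{-4-\alpha}d\zeta<0$, a contradiction.
\end{proof}

\appendix

\section{Supporting materials}\label{app:ode}

For $Z\in\D_\nu$ and $\Re\nu\ge0$, integration by parts gives
\begin{equation}\label{energy}
\int_A^\infty|Z''|^2+\Big(\frac{\Re\nu}4+\frac18\Big)|Z|^2\,dy=\Re\big(Z'''\bar Z-Z''\bar Z'\big)(A)-\frac A8|Z(A)|^2 .
\end{equation}
The left-hand side is at least $|Z'(A)|^2/C$ with a universal constant $C$. Note also that $Z'\in\D_{\nu-1}$.

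\begin{lemma}\label{A1}
Let $\Re\nu>0$ and $A\in\R$. Then $Z\mapsto(Z(A),Z''(A))$ is an isomorphism $\D_\nu\to\mathbb C^2$, and its inverse is holomorphic in $\nu$. If $m\le\Re\nu\le m+1$, $|\nu|$ is large and $\mu=(\nu/16)^{1/4}$, then
\begin{equation}\label{large}
|\mu|\,\|Z\|_{L^2(A,\infty)}+|Z'(A)|+|Z'''(A)-2\mu^3Z(A)|\le C|\mu|\big(|Z(A)|+|Z''(A)|\big).
\end{equation}
\end{lemma}

\begin{proof}
The map is injective by \eqref{energy}. Let $Z_\pm(y)=\int e^{-y\zeta-\zeta^4}\zeta^{-\nu-1}d\zeta$, taken along the vertical ray from $1\pm\ii\infty$ to $1$ and then along $[1,\infty)$. Applying $L_\nu$ turns the integrand into a total derivative, so $Z_\pm\in\D_\nu$. As $y\to-\infty$, the vertical parts are $O(e^{|y|})$, while the horizontal part grows faster by Laplace's method. The function $e^y(Z_+-Z_-)$ is the Fourier transform of a non-zero function. So $Z_\pm$ are linearly independent, and the first claim follows.

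For \eqref{large} let $|Z(A)|+|Z''(A)|=1$. In the variable $s=\mu(y-A)$ we have $L_\nu=\mu^4(\pa_s^4+4)-\frac14(A\mu+s)\pa_s$. Set
\[
X_0=e^{-s}\big(Z(A)\cos s-\tfrac12\mu^{-2}Z''(A)\sin s\big),\qquad X_{-1}=X_1=X_2=0 .
\]
For $3\le l\le7$ solve
\[
(\pa_s^4+4)X_l=\tfrac14(AX_{l-3}'+sX_{l-4}'),\qquad X_l(0)=X_l''(0)=0,
\]
among the sums of polynomial multiples of $e^{-(1\pm\ii)s}$. These functions decay for $y>A$, because $|\arg\mu|\le\pi/8$. The sum $\tilde Z=\sum_l\mu^{-l}X_l$ satisfies \eqref{large} and $\|L_\nu\tilde Z\|_{L^2(A,\infty)}\le C|\mu|^{-4}$. The difference $Z-\tilde Z$ and its second derivative vanish at $A$. The computation behind \eqref{energy} gives $\|Z-\tilde Z\|_{H^2(A,\infty)}\le C|\mu|^{-4}$. The equation then gives $\|Z-\tilde Z\|_{H^4(A,A+1)}\le C$, and \eqref{large} follows.
\end{proof}

\begin{lemma}\label{A2}
The functions in \eqref{dtn} and \eqref{NM} satisfy $a,b,\omega>0$ and $N'=aN-b\omega M$. As $A\to+\infty$, we have $\omega(A)\to\infty$ and $M(A)/H(A)\to1$, and the quantities $1/a(A)$, $a(-A)$, $\omega(-A)$ stay bounded. For large $A$, $N\ge aH>0$.
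\end{lemma}

\begin{proof}
For real $Z\in\D_m$ the right-hand side of \eqref{energy} is $(\omega-\frac A8)Z^2+(a-d)ZZ''+b(Z'')^2$. This form is positive definite and at least $(aZ+bZ'')^2/C$. Hence
\[
0<b\le C,\qquad\omega>\tfrac A8,\qquad a^2+(a-d)^2\le C(\omega-\tfrac A8).
\]
So $|d|\le C\sqrt\omega$ for $A\ge0$, and $M/H\to1$ by \eqref{NM}.

Now take $Z(A)=1$ and $Z''(A)=0$, so that $Z''''(A)=-\frac14(Aa+m)$. Applied to $Z''$, \eqref{energy} shows that $(Aa+m)\omega$ is positive and at least $\omega^2/C$. Thus $\omega$ has no zero, and
\[
0<\omega\le C(Aa+m)\qquad\text{for all }A .
\]
Applied to $Z'$, \eqref{energy} gives $a(Aa+2m)>0$, so $a>0$. The remaining bounds follow from the last display, from $\omega>A/8$ and from \eqref{NM}.

Finally, let $W\in H+\D_m$ satisfy $W(A)=W''(A)=0$. Its derivative $\dot W\in\D_m$ with respect to the parameter $A$ has $\dot W(A)=-N$ and $\dot W''(A)=\omega M$. Hence $N'=\dot W'(A)=aN-b\omega M$.
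\end{proof}

The zeros of $N$ and $M$ can be read off from the function
\[
Y(y)=\Im\int_0^{e^{\ii\pi/4}\infty}\zeta^me^{\zeta^4-y\zeta}\,d\zeta .
\]

\begin{lemma}\label{A3}
We have $(N,\omega M)=\varrho\,(Y,Y'')\ne(0,0)$ with a continuous function $\varrho$ that has no zero. The function $M$ has a sequence of zeros tending to $-\infty$.
\end{lemma}

\begin{proof}
Rotate the ray of integration to the direction $\epsilon=e^{\ii\pi/3}$. As $y\to+\infty$, Laplace's method gives
\[
Y''(-y)=\Im\Big[\epsilon^{m+3}\int_0^\infty\xi^{m+2}e^{\epsilon(y\xi-\xi^4)}d\xi\Big]=\Im\Big[(C+o(1))\,\xi_0^{m+1}e^{3\epsilon\xi_0^4}\Big],
\]
where $\xi_0=(y/4)^{1/3}$ and $C\in\mathbb C\setminus\{0\}$. So $Y''$ changes sign infinitely often near $-\infty$.

The function $Y$ solves the adjoint equation $Y''''+\frac14yY'+\frac{m+1}4Y=0$. Write $2\ii Y$ as an integral over both rays $\arg\zeta=\pm\pi/4$ and translate the contour by $1$. This shows that $Y$ and its derivatives are $O(e^{-y})$ at $+\infty$. If $Y(A)=Y''(A)=0$, then $\int_A^\infty(Y'')^2+\frac{2m+1}8Y^2=0$, which is impossible.

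For $W\in H+\D_m$ the expression $W'''Y-W''Y'+W'Y''-WY'''-\frac14yWY$ is constant, and it tends to zero at $+\infty$. Choosing $W(A)=W''(A)=0$ gives $NY''=\omega MY$. Finally $(N,M)\ne(0,0)$, because $W\not\equiv0$.
\end{proof}

\begin{lemma}\label{A4}
Let $m\equiv3\pmod4$. There are $0<A_1<A_2$ and $\varsigma\in\{\pm1\}$ such that $M(-A_1)=M(A_2)=0$ and
\[
\varsigma N(A)<0<\varsigma N(-A),\qquad\varsigma M(-A)\le0\le\varsigma M(A)\qquad\text{for }A\in[A_1,A_2].
\]
\end{lemma}

\begin{proof}
Let $A>0$ and $\tau=4/A^4$. Substitute $\zeta=(1+\ii)x/A$ in $Y$, and note that $(1+\ii)^{m+1}$ is real. By Lemma \ref{A3} there is a sign $\varsigma$ with $\varsigma M(0)>0$ such that $\mp\varsigma N(\pm A)$ and $\varsigma M(\pm A)$ are positive multiples of
\[
S_\pm=\int_0^\infty w_\pm\sin x\,dx\qquad\text{and}\qquad C_\pm=\int_0^\infty x^2w_\pm\cos x\,dx,
\]
respectively, where $w_\pm=x^me^{\mp x-\tau x^4}$.

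Assume $\tau\ge m/64$. The logarithmic derivative of $x^me^{-\tau x^4}$ is then at most $m(1/x-x^3/16)$. As $m\ge3$, this is less than $-1.1$ for $x\ge3\pi/4$ and less than $-4.8$ for $x\ge\pi$. Since $2/\pi+\coth(\pi/2)<1.8$, each of the positive functions
\[
w_\pm,\qquad x^2w_+,\qquad x^2(w_--e^\pi w_+)
\]
satisfies $w'\le-3w$ on $[\pi,\infty)$. Any such function $w$ has
\begin{equation}\label{tail}
\int_\pi^\infty w\cos x\,dx\le-w(\tfrac{3\pi}2)+\tfrac13w(\tfrac{3\pi}2)<0 .
\end{equation}
We draw three conclusions.

First, $w_\pm$ decreases on $[3\pi/4,\infty)$, so
\[
S_\pm\ge w_\pm(\pi)\Big(\int_{3\pi/4}^\pi\sin x\,dx-\int_0^\infty xe^{-3x}dx\Big)=w_\pm(\pi)\Big(1-\frac1{\sqrt2}-\frac19\Big)>0 .
\]

Second, $(w_--e^\pi w_+)\cos x\le0$ on $[0,\pi]$. With \eqref{tail} this gives $C_-<e^\pi C_+$.

Third, let $\tau=m/64$ and $w=x^2w_+$. For $0<z<1$,
\[
\log\frac{w(\frac\pi2(1+z))}{w(\frac\pi2(1-z))}\ge z\Big(2(m+2)-\pi-\frac{m\pi^4}{64}\Big)>0 .
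\]
So $\int_0^\pi w\cos x\,dx<0$, and $C_+<0$ by \eqref{tail}.

By the third conclusion, the first positive zero $A_2$ of $M$ lies in the range $\tau>m/64$. By the second, $\varsigma M(-A_2)<0$. Let $A_1$ be the last zero of $M(-\,\cdot)$ in $(0,A_2)$. The signs of $N$ follow from the first conclusion.
\end{proof}

\section{Function spaces}\label{app:fs}

We use the parabolic H\"older spaces $C^{s/4,s}$ of \cite{Sol}; see also \cite[Appendix B]{DLP}. For a function $v$ on $\Omega_i$ and $(t,x)\in\Omega_i$, we denote by $|v|_{s;t,x}$ the $C^{s/4,s}$-norm of
\[
(t',x')\mapsto v(tt',x+rx')
\]
on the part $Q$ of $[\frac12,1]\times[-1-|A|,1+|A|]$ where it is defined. For functions of time alone, $|\cdot|_{s;t}$ is the corresponding $C^{s/4}$-norm on $[\frac12,1]$. The values of $r$ on such a box are comparable, and so are those of $\rho$. The usual estimates for products, and for compositions with smooth functions, hold uniformly in $(t,x)$.

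In the rescaled variables the boundary $x=\sigma_iAr$ is a translate of a fixed smooth curve. A translation in $x'$ that depends on $t'$ flattens it and produces only a smooth term of first order. The coefficients of the rescaled operator $r^m\mathcal B$ do not depend on the scale.

We use the local form of the Schauder estimate \cite[Theorem 4.9]{Sol}, which follows from it by cut-off and interpolation. Let $Q'$ be defined like $Q$, with the time interval $[\frac14,1]$ and twice the width. Suppose that $\pa_tv+\pa_x^4v=R$ in $Q'$. Suppose also that, where $Q'$ meets the lateral boundary, $v$ satisfies boundary conditions of orders $l$ with data $\psi_l$, and that these fulfil the complementary condition. Then, in the rescaled variables,
\begin{equation}\label{schauder}
\|v\|_{C^{\frac{4+\alpha}4,4+\alpha}(Q)}\le C\Big(\|R\|_{C^{\frac\alpha4,\alpha}(Q')}+\sum_l\|\psi_l\|_{C^{\frac{4+\alpha-l}4}}+\|v\|_{L^2(Q')}\Big).
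\end{equation}
At the junction the estimate is applied to all curves together. For parabolic systems with variable coefficients the corresponding regularity statement holds with $4+\alpha$ replaced by $k+\alpha$, $k\ge4$, provided the coefficients and data have $k-4$ further derivatives.

\begin{thebibliography}{99}

\bibitem{BGN} J.~W. Barrett, H. Garcke, R. N\"urnberg, Elastic flow with junctions: variational approximation and applications to nonlinear splines. \emph{Math. Models Methods Appl. Sci.} 22 (2012).

\bibitem{BP} L. Benatti, A. Pluda, One thousand and one higher-order geometric flows of networks. arXiv:2607.13894.

\bibitem{DLP} A. Dall'Acqua, C.-C. Lin, P. Pozzi, Elastic flow of networks: short-time existence result. arXiv:1912.09626.

\bibitem{DLP2} A. Dall'Acqua, C.-C. Lin, P. Pozzi, Flow of elastic networks: long-time existence result. arXiv:1812.11367.

\bibitem{GMP1} H. Garcke, J. Menzel, A. Pluda, Willmore flow of planar networks. arXiv:1711.11504.

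\bibitem{GMP2} H. Garcke, J. Menzel, A. Pluda, Long time existence of solutions to an elastic flow of networks. arXiv:1901.03246.

\bibitem{GN} H. Garcke, A. Novick-Cohen, A singular limit for a system of degenerate Cahn--Hilliard equations. \emph{Adv. Differential Equations} 5 (2000).

\bibitem{INS} T. Ilmanen, A. Neves, F. Schulze, On short time existence for the planar network flow. \emph{J. Differential Geom.} 111 (2019), 39--89.

\bibitem{KN} H. Kalantarova, A. Novick-Cohen, Self-similar grooving solutions to the Mullins' equation. arXiv:1906.06859.

\bibitem{Ko} V.~A. Kondrat'ev, Boundary value problems for elliptic equations in domains with conical or angular points. \emph{Trudy Moskov. Mat. Ob\v s\v c.} 16 (1967).

\bibitem{LMPS} J. Lira, R. Mazzeo, A. Pluda, M. S\'aez, Short-time existence for the network flow. arXiv:2101.04302.

\bibitem{MPP} C. Mantegazza, A. Pluda, M. Pozzetta, A survey of the elastic flow of curves and networks. arXiv:2009.12870.

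\bibitem{Sol} V.~A. Solonnikov, On boundary value problems for linear parabolic systems of differential equations of general form. \emph{Proc. Steklov Inst. Math.} 83 (1965).

\end{thebibliography}

\end{document}
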